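# INVARIANT STABLE BUNDLES OF ARBITRARY RANK AND DETERMINANT OVER X(p)

Claude

*Autonomous unpublished manuscript*

**Introduction.**

Let $p=6n\pm1\ge7$ be a prime, $X=X(p)$ the modular curve of level $p$, and $G=PSL(2,\mathbb F_p)$. The $G$-invariant line bundles on $X$ are the powers of one bundle $\lambda$ of degree $(p^2-1)/24$ (**[AR]**; **[D]**, Theorem 2.4). Using the work of Fintushel–Stern **[FS]** and Boden **[Bo2]** on Brieskorn spheres, Dolgachev **[D]** showed that $X$ carries $2n$ invariant stable bundles of rank 2 with trivial determinant, and $3n^2\pm n$ of rank 3 if $p\neq7$. Here we treat every rank and every determinant.

For $r\ge2$ let $M(r,d)$ be the variety of $G$-invariant stable bundles of rank $r$ with determinant $\lambda^{2d}$. Odd powers of $\lambda$ give nothing new: they do not occur for even $r$, and a twist by $\lambda$ removes them for odd $r$. Call the prime $2$ *defective* if $4\mid r$ and $d$ is odd. Call $e\in\{3,p\}$ *defective* if $e\mid r$ and $e\nmid d$. Let $\delta=\delta(r,d)$ be the number of defective primes, and put
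$$h(r)=\sum_{k=2}^r\dim H^0(X,K_X^k)^G=\sum_{k=2}^r\Big(k+1-\Big\lceil\frac k2\Big\rceil-\Big\lceil\frac k3\Big\rceil-\Big\lceil\frac kp\Big\rceil\Big).$$

**Theorem A.** *The variety $M(r,d)$ is empty if $r=3$ and $3\nmid d$, or if $r=4$ and $d$ is odd. In all other cases it is non-empty, and the largest dimension of a component is $h(r)-\delta(r,d)$.*

**Theorem B.** *The variety $M(r,d)$ is finite and non-empty exactly in the following cases. Signs in the last column are those of $p=6n\pm1$.*

| $r$ | condition | number of bundles |
|---|---|---|
| 2 | none | $2n$ |
| 3 | $d\equiv0\pmod 3$ | $3n^2\pm n$, less 2 if $p=7$ |
| 4 | $d$ even, $p=6n+1$ | $n(28n^2+3n-1)/6$, less 2 if $p=7$ |
| 4 | $d$ even, $p=6n-1$ | $n(28n^2-21n+5)/6$ |
| 5 | $d\equiv0\pmod5$ | $(9n^4\pm4n^3\mp n)/6$, less 2 if $p=11$ |
| 5 | $d\equiv1,4\pmod5$ | $(9n^4\pm4n^3-6n^2\mp n)/6$ |
| 5 | $d\equiv2,3\pmod5$ | $n(n\pm1)(9n^2\pm n-1)/6$ |
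| 6 | $3\nmid d$ | $n(n\pm1)(246n^3\mp91n^2-49n\pm14)/120$ |
| 7 | $p=7$, $d\equiv\pm1,\pm2,\pm3\pmod7$ | $5,\ 3,\ 1$ respectively |
| 8 | $p=7$, $d$ odd | $2$ |
| 9 | $p=7$, $d\equiv\pm1,\pm2,\pm4\pmod9$ | $3,\ 4,\ 5$ respectively |
| 12 | $p=7$, $d$ prime to 6 | $10$ |

The first two rows are the results of **[D]**. We also show that, for any fixed $(r,d)$ with $M(r,d)\ne\emptyset$, the number of components is a quasi-polynomial of degree $r-1$ in $p$, for large $p$ (Proposition 5.2). We do not have a closed formula for this number when $M(r,d)$ is infinite.

The passage to parabolic bundles on $\mathbb P^1$ is the one used by Boden **[Bo1]**, **[Bo2]**. For a single choice of weights, existence can be decided by his inductive procedure or by the inequalities of Agnihotri–Woodward **[AW]** and Belkale **[Be]**. Our problem is to control all choices at once. In ranks at most 5 the conditions on the weights found in §4 correspond to the criteria of Tuba and Wenzl **[TW]**, **[T]** for representations of the braid group $B_3$. The rigid local systems of rank 6 belong to a family of Simpson **[Si]**.

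Larsen and Lubotzky **[LL]** found the dimension of the variety of dense $SU(r)$-representations of a Fuchsian group up to a bounded error. For trivial determinant, their method of deforming symmetric powers of a two-dimensional representation is another route to the number $h(r)$, which is half the real dimension of the Hitchin component (**[LT]**, **[ALS]**). Twists of symmetric powers have $r\mid 2d$, so the other determinants need a different argument. Ours rests on the positivity statement of Lemma 2.2.

**1. Types of linearized bundles.** We recall some facts from **[D]**, §§1–2. The bundle $H=\lambda^2$ generates the group of $G$-linearized line bundles. An invariant stable bundle $E$ has a unique $SL(2,\mathbb F_p)$-linearization. The element $-1$ acts on $E$ by a sign, and on $\lambda$ by $-1$. Hence exactly one of $E$ and $E\otimes\lambda$ is $G$-linearized.

A linearized bundle is *$G$-stable* if all its proper invariant subbundles have smaller slope. Let $S(r,d)$ be the variety of $G$-stable bundles of rank $r$ with determinant $H^d$. Let $S^\circ(r,d)$ be the open subset of those which are stable. Then
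$$M(r,d)=\begin{cases}S^\circ(r,d),& r\text{ odd},\\ S^\circ(r,d)\sqcup S^\circ(r,d+r/2),& r\text{ even}.\end{cases}\tag{1.1}$$
Twisting by $H$ and dualizing identify $S(r,d)$ with $S(r,d+r)$ and $S(r,-d)$.

The map $X\to X/G=\mathbb P^1$ has three branch points, of orders $e=2,3,p$. Linearized bundles are equivalent to parabolic bundles on $\mathbb P^1$ with weights in $\frac1e\mathbb Z/\mathbb Z$ at these points, and $G$-stability becomes parabolic stability (**[Bo1]**, **[Bi]**). The parabolic degree is $d/6p$.

The *type* $a$ of a bundle consists of $r$, $d$ and, for each $e$, the vector $(a_i)_{i\in\mathbb Z/e}$ of multiplicities of the weights $i/e$. We call it the *vector of $a$ at $e$*. The entries are non-negative and are subject only to
$$\sum a_i=r,\qquad d\equiv\frac{6p}e\sum ia_i\pmod e.\tag{1.2}$$
A type is *stable* if it is the type of a $G$-stable bundle.

Let $b,c$ be types of ranks $k,k'$ with determinants $H^{d_b},H^{d_c}$. Write $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ in the linearized category, where higher Ext groups vanish. The Euler characteristic of a parabolic bundle is its rank plus its parabolic degree minus the sum of its weights, taken in $[0,1)$. Applied to the bundle of homomorphisms, this gives
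$$6p\,\chi(b,c)=\Lambda-\Delta,\tag{1.3}$$
where
$$\Delta=k'd_b-kd_c,\qquad \Lambda=-\frac{p-6}2kk'-3p\,\epsilon_2-2p\,\epsilon_3-6\,\epsilon_p,$$
$$\epsilon_e=\epsilon_e(b,c)=\sum_{i,i'\in\mathbb Z/e}b_ic_{i'}\Big(\langle i'-i\rangle-\frac{e-1}2\Big).$$
Here $\langle i\rangle\in\{0,\dots,e-1\}$ is the residue of $i$.

Put $Q(v)=\frac12\sum_{i<i'}(v_i-v_{i'})^2$, so that $Q(v)=-\epsilon_e(v,v)$. Then
$$q(a):=\chi(a,a)=-\frac{p-6}{12p}r^2+\sum_e\frac{Q(a\text{ at }e)}e=\frac12\Big(\sum_e\sum_ia_i^2-r^2\Big).\tag{1.4}$$
We also write $(a,b)=\chi(a,b)+\chi(b,a)$.

Bundles of type $a$ form a smooth irreducible stack of dimension $-q(a)$, since it is a flag bundle over the stack of bundles of given rank and degree on $\mathbb P^1$. If $a$ is stable, the $G$-stable bundles of type $a$ form a smooth irreducible variety of dimension $1-q(a)$ (**[MS]**, **[Bo1]**). The type is locally constant in families, so these varieties are the components of $S(r,d)$.

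The following dimension count is standard; compare **[Sc]** for quivers.

**Lemma 1.1.** *If a very general bundle of type $a=b+c$ has a subbundle of type $b$, then $\chi(b,c)\ge0$.*

*Proof.* The stack of extensions has dimension $-q(b)-q(c)-\chi(c,b)=-q(a)+\chi(b,c)$, and it dominates the stack of bundles of type $a$. ∎

**Definition.** A decomposition $a=b+c$ into types of positive rank is *bad* if $\Delta\ge0$ and $\chi(b,c)\ge0$, that is, if $0\le\Delta\le\Lambda$.

Duality $(b,c)\mapsto(c^*,b^*)$ preserves $\Delta$, $\Lambda$ and each $\epsilon_e$.

**Lemma 1.2.** (i) *If $a$ is not stable, it has a bad decomposition in which one summand is a stable type of rank at most $r/2$.*

(ii) *If $a$ has a bad decomposition in which one summand is a stable type with $q=1$, then $a$ is not stable.*

*Proof.* (i) Refine the Harder–Narasimhan filtration of a very general bundle to a filtration with $G$-stable factors. The first or the last factor has rank at most $r/2$. Apply Lemma 1.1.

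(ii) By duality we may assume that the summand is $b$. Then $\chi(b,a)\ge1$. So the $G$-stable bundle of type $b$ maps non-trivially to every bundle of type $a$, although its rank is smaller and its slope is not. ∎

Formulas (1.3) and (1.4) and both lemmas concern only parabolic bundles. They remain valid when $p$ is replaced by any positive integer.

**2. Multiplicities at a branch point.** Fix $e$. Let $\mathbf u_i$ be the basis vectors of $\mathbb Z^{\mathbb Z/e}$, and put $\mathbf u_J=\sum_{i\in J}\mathbf u_i$. A vector is *balanced* if its entries differ by at most 1.

Put $\phi(k)=\langle k\rangle(e-\langle k\rangle)/2$. This function is even and subadditive. An integer vector $v$ with sum $k$ has $Q(v)=\phi(k)$ if it is balanced, and $Q(v)\ge\phi(k)+e$ otherwise.

In the next two lemmas $m$ is a vector with sum $r$, and $0\le b\le m$ is a vector with sum $k$.

**Lemma 2.1.** *Define $\tau_i$ by $\tau_{i+1}-\tau_i=em_i-r$ and $\sum\tau_i=\binom e2$. Then*
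$$\epsilon_e(b,m-b)=\sum_i\Big(b_i\tau_i+e\binom{b_i}2\Big)-\binom k2.\tag{2.1}$$

*Proof.* The numbers $\epsilon_e(\mathbf u_i,m)+\frac{e-1}2$ satisfy the conditions defining $\tau_i$. Now use $\epsilon_e(b,m-b)=\epsilon_e(b,m)+Q(b)$ and $Q(b)=\frac12(e\sum b_i^2-k^2)$. ∎

**Definition.** If $e\mid r$, the *standard* vector is the constant one. If $e$ is prime to $r$, the *standard* vectors are
$$m_i=\#\{t\in\mathbb Z:\ 0\le t<r,\ t\equiv t_0-ri \pmod e\},\qquad t_0\in\mathbb Z/e.$$

The latter are the $e$ rotations of one balanced vector, so exactly one of them satisfies (1.2) for a given $d$. For $e=2,3$ every balanced vector is standard.

**Lemma 2.2.** (i) *If $m$ is standard, then $\epsilon_e(b,m-b)\ge0$ for all $b$.*

(ii) *Suppose that $e\mid r$ and*
$$m=\text{constant}+\mathbf u_{\beta+j}-\mathbf u_\beta,\qquad 0<j<e.\tag{2.2}$$
*Put $J=\{\beta+1,\dots,\beta+j\}$. Then*
$$\epsilon_e(b,m-b)=Q(b)+jk-e\sum_{i\in J}b_i=Q(b-\mathbf u_J)-\phi(j).$$

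*Proof.* (i) If $m$ is constant, then $\epsilon_e(b,m-b)=Q(b)$. Otherwise $\tau_i=\langle t_0-ri\rangle$, because $\langle t_0-ri\rangle+em_i$ is the least integer $\ge r$ in its residue class. The sum in (2.1) is then the sum of the $k$ distinct non-negative integers $\tau_i+es$, $0\le s<b_i$. So it is at least $\binom k2$.

(ii) The number $\epsilon_e(\mathbf u_i,m)$ equals $j-e$ for $i\in J$ and $j$ for $i\notin J$. ∎

If $r\equiv2\pmod4$, one of $d$ and $d+r/2$ is odd. In view of (1.1), *we assume in this case that $d$ is odd*. Then $e$ is defective exactly when $e\mid r$ and the constant vector violates (1.2).

Call a type *minimal* if its vectors are balanced at the non-defective primes and have the form (2.2) at the defective ones. In (2.2) the number $j$ is determined by $d$, while $\beta$ is arbitrary.

**Proposition 2.3.** *Every type occurring in (1.1) satisfies $1-q(a)\le h(r)-\delta$, with equality exactly for the minimal types.*

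*Proof.* Evaluate the last expression in (1.4) on three balanced vectors. It equals 1 in rank 1. In passing from rank $k-1$ to rank $k$ it increases by $\sum_e\lceil k/e\rceil-k-1$. So it equals $1-h(r)$.

If $e\mid r$ and the constant vector is forbidden, the least possible value of $\sum a_i^2$ is larger by 2, and it is attained exactly on the vectors (2.2). In particular, for $r\equiv2\pmod 4$ the even determinant in (1.1) loses one more dimension. ∎

The function $h$ is non-decreasing. It vanishes for $r\le5$, and $h(6)=h(7)=1$. For $p\ge11$ we have $h(8)=2$ and $h(9)=3$. For $p=7$ we have $h(11)=1$, $h(12)=h(13)=2$ and $h(14)=3$. Finally $\delta=3$ forces $r\ge12p$, and then $h(r)>3$.

Hence $h(r)<\delta$ exactly in the two cases declared empty in Theorem A, and $h(r)=\delta$ exactly in the cases of Theorem B. In the latter cases every stable type is minimal and contains exactly one $G$-stable bundle.

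We shall often use the following consequence of (1.4). *A type of rank at most 5 has $q\ge1$. Equality holds if and only if it is balanced at 2 and 3 and its weights at the third point are distinct.* In particular, equality holds for stable types of these ranks.

**3. Stable and $G$-stable bundles.** A $G$-stable bundle $E$ is polystable, because its Harder–Narasimhan filtration and its socle are invariant. The group $G$ permutes the isotypic components of $E$ transitively. If $E$ is not stable, one of the following holds.

1. There is one component. Then $E=F\otimes V$, where $F$ is invariant and stable, and $V=\operatorname{Hom}(F,E)$ is a non-trivial irreducible representation of $SL(2,\mathbb F_p)$.
2. There are $N>1$ components. Then $E$ is induced from a $\Gamma$-stable bundle $F$ of rank $r/N$, where $\Gamma\subset G$ has index $N$.

In case 2 we have $N\ge p$, since $G$ is simple and has an element of order $p$. For case 1, recall that $SL(2,\mathbb F_p)$ has two irreducible representations of each of the dimensions $(p\pm1)/2$. Its other non-trivial irreducible representations have dimension at least $p-1$.

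**Proposition 3.1.** *If $h(r)-\delta\ge1$, a general bundle of a stable minimal type is stable.*

*Proof.* Put $\omega=(p-6)/12p$. By (1.4) the $G$-stable bundles of our type form a family of dimension $1+\omega r^2-R$, where $R=\sum_eQ/e\le2+\max(1,p/8)$.

The same formula for $\Gamma$ has $\omega$ replaced by $N\omega=(g(X)-1)/|\Gamma|$, and its local terms are again non-negative. So $\Gamma$-stable bundles of rank $s$ depend on at most $1+N\omega s^2$ parameters. Since $N\ge p$ and $(\dim V)^2\ge p$, the bundles in cases 1 and 2 depend on at most $1+\omega r^2/p$ parameters. It therefore suffices to have
$$\omega r^2(1-1/p)>R.\tag{3.1}$$

This holds for $r\ge p\ge11$. For $p=7$ the left side is $r^2/98$, so (3.1) holds for $r\ge18$. It also holds for $r=14$ and $r=16$, where $R\le4/3$ and $R\le43/21$ respectively.

In the remaining ranks, cases 1 and 2 give only finitely many bundles. In case 1 the rank of $F$ is at most 5. In case 2 we have $p=7$, $F$ is a line bundle, and $|\Gamma|=168/r>8$. Then $X/\Gamma$ is rational by the Hurwitz formula. ∎

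**Proposition 3.2.** *In the cases of Theorem B all $G$-stable bundles are stable, except the bundles $\lambda^i\otimes V$ with $(p,\dim V)=(7,3),(7,4),(11,5)$. These account for the three corrections by 2 in the table.*

*Proof.* For $r\le6$ case 2 is impossible. For $r\le5$, case 1 forces $F$ to be a line bundle, and the list of representations gives the exceptions.

For $r\ge6$ we have $\gcd(r,2d)\le2$. This excludes case 1, where $\dim V$ divides both $r$ and $2d$. For $p=7$ and $r=7,8,9,12$, case 2 would require a line bundle of degree $4d/r$, which is not an integer. ∎

**4. Bundles of rank at most 6.** By **[D]**, Theorem 3.11 and Corollary 7.2, we have $|S(2,1)|=2n$ and $|S(3,0)|=3n^2\pm n$.

For $r=4,5,6$, fix the weights at the first two points, and a number $\sigma$, as follows. The last column is explained below.

| $r$ | first point | second point | $\sigma$ | walls (mod 1) |
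|---|---|---|---|---|
| 4 | $0,0,\frac12,\frac12$ | $0,0,\frac13,\frac23$ | $0$ | $x_i\equiv0,\frac12$; $\ x_i+x_{i'}\equiv\pm\frac16$ |
| 5 | $0,0,0,\frac12,\frac12$ | $0,\frac13,\frac13,\frac23,\frac23$ | $0$ | $x_i\equiv\pm\frac13$; $\ x_i+x_{i'}\equiv\frac12$ |
| 6 | $0,0,0,\frac12,\frac12,\frac12$ | $0,0,0,\frac13,\frac13,\frac23$ | $\frac16$ | $x_i\equiv0,\frac12$; $\ x_i+x_{i'}\equiv\frac16$ |

Let $\mathcal A$ be the simplex $x_1<\dots<x_r<x_1+1$, $\sum x_i=\sigma$. A rational point $x\in\mathcal A$ defines a parabolic type $a(x)$ of degree 0 with weights $x_i$ at the third point. It has $q=1$.

We say that $x$ lies on a *wall* if $a(x)=b+c$ with $b$ and $c$ of degree 0 and $q(b)=q(c)=1$. Both summands must then be balanced at 2 and 3. This gives the last column of the table, and shows that one summand has rank at most 2.

**Proposition 4.1.** *The type $a(x)$ is stable if and only if $x$ lies in the polytope $C_r$ defined as follows:*

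$$C_4:\quad -\tfrac12<x_1,\quad x_2<0<x_3,\quad x_4<\tfrac12,\quad |x_2+x_3|<\tfrac16<x_2+x_4;$$

$$C_5:\quad x_1<-\tfrac13<x_2,\quad x_4<\tfrac13<x_5,\quad x_1+x_2<-\tfrac12<x_1+x_3,\quad x_3+x_5<\tfrac12<x_4+x_5;$$

$$\begin{aligned}C_6:\quad &-\tfrac12<x_1,\quad x_3<0<x_4,\quad x_6<\tfrac12,\\ &\max(x_1+x_6,\,x_2+x_5,\,x_3+x_4)<\tfrac16<\min(x_2+x_6,\,x_3+x_5).\end{aligned}$$

*Proof.* *Step 1: the stable points form a polyhedron.* Adding a constant to the weights at one point does not affect stability. So the underlying bundles with flags may be taken to be the same for all $x\in\mathcal A$. A very general one, $E$, is stable for every $x$ such that $a(x)$ is stable. The degrees of its subbundles are bounded above, so its stability is expressed by finitely many strict rational linear inequalities. The stable $x$ are thus the rational points of an open convex rational polyhedron $U\subset\mathcal A$.

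*Step 2: $U$ contains the point $x^0$ with $x_{i+1}-x_i=1/r$.* After adding a constant to the weights, use (1.3) with $p$ replaced by $r$. The third vector is $(1,\dots,1)$, so $\epsilon_r=kk'/2$ and
$$\Lambda=-r(kk'/2+3\epsilon_2+2\epsilon_3).$$
By Lemma 2.2, $\epsilon_2\ge0$. Also $\epsilon_3\ge0$ for $r=4,5$, and $\epsilon_3\ge-1$ for $r=6$. Hence $\Lambda<0$, and no decomposition is bad.

*Step 3: the boundary of $U$ in $\mathcal A$ lies on walls.* At a rational boundary point $E$ is strictly semistable. The types $b_i$ of its Jordan–Hölder factors have $q(b_i)=1$. Since $\sum(b_i,a)=2$, some $(b_i,a)$ is positive. Then $q(a-b_i)=2-(b_i,a)\le1$, so $q(a-b_i)=1$.

*Step 4: $U$ meets no wall.* Suppose that $E$ is stable at a rational point of a wall. Let $b$ be a summand of rank at most 2. We have $(a,b)=q(a)+q(b)-q(c)=1$. A semistable bundle of type $b$ has no non-zero maps to or from $E$, which would give $(a,b)\le0$. So there is no such bundle.

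By Lemma 1.1, $b$ is then the sum of the types of line bundles $L,L'$ with $\deg L>0>\deg L'$ and $\chi(L,L')\ge0$. As $q(b)=1$, we get $\chi(L',L)<0$. Serre duality gives a non-zero map $L\to L'\otimes K$, where $K$ is the orbifold canonical bundle. Using this map and Serre duality again,
$$\dim\operatorname{Hom}(L',E)\le\dim\operatorname{Ext}^1(E,L),\qquad \dim\operatorname{Hom}(E,L)\le\dim\operatorname{Ext}^1(L',E).$$
Also $\operatorname{Hom}(L,E)=\operatorname{Hom}(E,L')=0$. Therefore $(a,b)\le0$, a contradiction.

*Step 5.* By the previous steps, $U$ is the component of the complement of the walls which contains $x^0$. The polytope $C_r$ contains $x^0$ and is bounded by walls, and its inequalities imply those of $\mathcal A$. They also imply $x_3+x_4<\frac56$ on $C_4$, $|x_i|<\frac23$ on $C_5$, and $x_1+x_2>-\frac56$ on $C_6$. Together with the ordering of the $x_i$, this shows that $C_r$ meets no wall. ∎

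Now take a type of rank $r$ and determinant $H^d$ with the above weights at the first two points. Subtracting its parabolic slope from the weights at the third point gives a type of degree 0. So the stable types of this kind correspond to the vectors $l\in\mathbb Z^r$ such that
$$x=\Big(\frac{l_i-t}p\Big)_{i=1}^r\in C_r,\qquad t=\frac d{6r}.\tag{4.1}$$
In particular $\sum l_i=d/6+p\sigma$.

**Theorem 4.2.** *Theorem B holds for $r\le 6$.*

*Proof.* By Proposition 3.2 it suffices to count the solutions of (4.1).

*Rank 4.* We need $S(4,0)$ and $S(4,2)\cong S(4,6)$. For $d=0,6$ the minimal types have the weights in the table. Put
$$v_1=p(\tfrac12+x_1),\quad v_2=-px_2,\quad v_3=px_3,\quad v_4=p(\tfrac12-x_4).$$
The conditions are $v_i>0$, $\ v_1+v_3=v_2+v_4=z<p/3$, and $|v_2-v_3|<p/6$. Let $n'=\lfloor p/6\rfloor$.

For $d=0$ we have $z=T+\frac12$ with $T\le2n-1$, and $v_2,v_3\in\{1,\dots,T\}$. The last condition removes $2\binom{T-n'}2$ pairs when $T>n'$.

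For $d=6$ the number $z$ is an integer $\le n+n'$, with $v_2\in\frac14+\mathbb Z$ and $v_3\in\frac34+\mathbb Z$. The last condition removes $\max(z-n,0)^2$ of the $z^2$ pairs. Thus
$$|S(4,0)|=\sum_{T=1}^{2n-1}T^2-2\binom{2n-n'}3,\qquad |S(4,2)|=\sum_{z=n'+1}^{n+n'}z^2.$$
Their sum is the polynomial in Theorem B.

*Rank 5.* By twisting and duality we may take $d=6s$ with $s=0,1,2$, so that $t=s/5$. Put $A=\lfloor p/3+t\rfloor$ and $A'=\lfloor p/3-t\rfloor$, and write
$$l_1=-A'-1-\xi',\quad l_2=-A'+\eta',\quad l_4=A-\eta,\quad l_5=A+1+\xi.$$
After eliminating $l_3$, the conditions are $\xi,\xi',\eta,\eta'\ge0$ and
$$\eta\le\xi+u,\qquad\eta'\le\xi'+u,\qquad\xi'+\eta-\eta'\le v,\qquad\xi+\eta'-\eta\le v',$$
where $(u,v,v')$ is as follows.

| | $s=0$ | $s=1$ | $s=2$ |
|---|---|---|---|
| $p=6n+1$ | $(n,n-1,n-1)$ | $(n,n-2,n)$ | $(n-1,n,n-1)$ |
| $p=6n-1$ | $(n-1,n-1,n-1)$ | $(n-1,n-2,n)$ | $(n,n-1,n-2)$ |

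Let $\zeta,\zeta'\ge0$ be the slacks in the last two inequalities. Then $\xi+\xi'+\zeta+\zeta'=W$, where $W=v+v'$. Given these four numbers, the number of pairs $(\eta,\eta')$ is
$$1+u+\xi-\max(\xi+\zeta'-v',0)-\max(\xi+\zeta-v,0).$$
This expression is non-negative because $v,v'\le u+1$. Summing, we obtain
$$|S(5,d)|=(u+1)\binom{W+3}3+\binom{W+3}4-\Psi(v)-\Psi(v'),$$
where
$$\Psi(v)=\sum_{i=0}^v(i+1)(W+1-i)(v-i)=\frac{v(v+1)(v+2)(2W+3-v)}{12}.$$
Substituting the six triples gives the three rows of Theorem B.

*Rank 6.* Here $d$ is prime to 6, and by duality we may assume $d\equiv-p\pmod6$. The vector at 3 is one of the three rotations of $(3,2,1)$. A twist makes it equal to $(3,2,1)$, and this twist is unique up to powers of $H^3$. So we must add the counts (4.1) for the three values $d\equiv-p\pmod 6$ with $0<d<18$.

We have $0<t<\frac12$. Put $B=\lfloor p/6+2t\rfloor$ and write
$$l_3=-\xi_1,\quad l_4=1+\xi_2,\quad l_6=\tfrac{p-1}2-\xi_3,\quad l_1=-\tfrac{p-1}2+\xi_4,$$
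$$l_2=B+1-l_6+\eta_1,\qquad l_5=B+1-l_3+\eta_2.$$
The six new variables are non-negative, and the remaining conditions are
$$\xi_2+\xi_4+\eta_1+\eta_2=W,\qquad\xi_1+\xi_3\le\xi_2+\xi_4-\kappa,$$
$$\xi_2-\xi_1<B,\qquad\xi_4-\xi_3<B+1.$$
The three triples $(B,W,\kappa)$ are
$$(n,2n-2,0),\ (n,2n-1,1),\ (n+1,2n-2,1)\qquad\text{for }p=6n+1,$$
$$(n-1,2n-2,0),\ (n,2n-3,0),\ (n,2n-2,1)\qquad\text{for }p=6n-1.$$

The first two conditions have
$$P=\sum_{i=0}^W(i+1)(W+1-i)\binom{i-\kappa+2}2=3\binom{W-\kappa+4}5+(1+\kappa)\binom{W-\kappa+4}4$$
solutions. Among them, the number with $\xi_2-\xi_1\ge y$ is
$$P'(y)=(y-\kappa+1)\binom{W-y+4}4+2\binom{W-y+4}5\qquad(y\ge1).$$
To see this, write $\xi_2=\xi_1+y+\zeta$ and sum over $\xi_3$. The same count holds for $\xi_4-\xi_3\ge y$.

The last two conditions cannot both fail, since $W\le2B$. So each triple contributes $P-P'(B)-P'(B+1)$. The sum over the three triples is the polynomial in Theorem B. For $p=7,11,13,17,19$ it equals $2,37,76,365,569$. ∎

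**Corollary 4.3.** *Let $p=7$, and let $b$ be a type of rank $k$ with $q(b)=1$.*

(i) *Let $k=2,3,4$. If the weights of $b$ at the third point are cyclically consecutive, then $b$ is not stable. Otherwise $b$ is stable, provided that $d_b\equiv2\pmod4$ when $k=4$.*

(ii) *Let $k=5$. Then $b$ is stable if $d_b\equiv\pm2\pmod5$, or if its vector at 7 is standard.*

*Proof.* For each possible $d_b$ there are $\frac17\binom7k$ types with $q=1$, that is, $3,5,5,3$ for $k=2,3,4,5$. Exactly one of them has consecutive weights.

If $k\le4$ and $d_b\equiv\binom k2\pmod k$, this one is the type of $H^i\oplus H^{i-1}\oplus\dots\oplus H^{i-k+1}$. It is not stable, since $\chi(H^i,b)=1$. The counts
$$|S(2,1)|=2,\qquad |S(3,0)|=|S(4,2)|=4,\qquad |S(5,\pm2)|=3$$
show that all the other types with these determinants are stable. The only point of $S(4,0)$ has $l=(-3,-1,1,3)$, whose entries are not consecutive modulo 7. Finally, three standard vectors give $\Lambda<0$ for every decomposition. ∎

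**5. Bundles of arbitrary rank.**

**Theorem 5.1.** *If $h(r)-\delta\ge1$, there is a stable minimal type. Consequently $\dim M(r,d)=h(r)-\delta$.*

*Proof.* The second assertion follows from the first and Propositions 2.3 and 3.1.

Choose standard vectors at the non-defective primes. Put $\gamma_e=-(6p/e)\epsilon_e$. A bad decomposition satisfies $\Delta=rd_b-kd\ge0$ and
$$\frac{p-6}2kk'+\Delta\le\gamma_2+\gamma_3+\gamma_p.\tag{5.1}$$
By Lemma 2.2, $\gamma_e\le0$ at a non-defective prime. This settles the case $\delta=0$.

Let $\delta>0$. Then $r\ge8$, and $r\ge12$ if $p=7$. At defective primes we have $\gamma_2\le3p/2$ and $\gamma_3\le2p$. Each of these is positive only if $b-\mathbf u_J$ is constant, which forces $k\equiv j\pmod e$. It remains to choose $\beta$ at each defective prime.

*Case 1: $p\ge11$, and $p$ is not defective.* Since $kk'\ge r-1$, inequality (5.1) is possible only for $(p,r)=(11,9),(11,12),(13,12)$. In these cases it requires $\gamma_3>0$, $k\in\{1,r-1\}$ and $\Delta<r$.

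The congruence $k\equiv j\pmod3$ then determines $k$, and $0\le\Delta<r$ determines $d_b$. As $b-\mathbf u_J$ is constant at 3, (1.2) determines $\beta$ from $d_b$. Either of the other two values of $\beta$ gives a stable type.

*Case 2: $p\ge11$, and $p$ is defective.* We have
$$\gamma_p\le6\big(\phi(j)-\phi(k-j)\big)\le6\phi(k)\le3pkk'/r.$$
For the last inequality we may assume $k\le r/2$. It follows from $(p-k)/p\le k'/r$ if $k\le p$, and from $\phi\le p^2/8$ otherwise. So (5.1) gives
$$(p-6-6p/r)\,kk'\le2(\gamma_2+\gamma_3).$$
The right side is at most $0$ for $r=p,2p$, at most $4p$ for $r=3p$, and always at most $7p$. This leaves only $r=p=11$.

In that case $\Lambda\le6\phi(j)-6Q(b-\mathbf u_J)-5\phi(k)$. For $k<j$ this is at most $\phi(k)-6k(j-k)<0$, and the case $k>j$ is dual. If $k=j$ and $b\ne\mathbf u_J$, then $Q(b-\mathbf u_J)\ge11$, and again $\Lambda<0$. So $b=\mathbf u_J$ and $0\le\Delta\le15$. This allows at most two values of $d_b$, and thus excludes at most two of the eleven values of $\beta$.

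*Case 3: $p=7$.* Twist so that $|d|\le r/2$. The inequality is strict because $\delta>0$. Take $\beta=0$ at every defective prime. The dual type has the same form, so by Lemma 1.2 we need only exclude (5.1) for stable $b$ of rank $k\le r/2$.

Here $\gamma_2\le10.5$ and $\gamma_3\le14$. Also $\gamma_7\le18$, unless $b-\mathbf u_J$ is constant, in which case $\gamma_7=6\phi(k)\le36$. By Corollary 4.3, $\gamma_7\le18$ for $k\le4$.

Let $k=1$. Then $b$ is the type of $H^i$ with $i\ge0$, and its vectors are $\mathbf u_{-i}$. At a defective prime Lemma 2.2 gives $\epsilon_e\ge\frac{e-1}2-\langle i\rangle$. So the right side of (5.1) is at most $0,\ 10.5,\ 14,\ 10.5$ for $i=0,1,2,3$, and at most $42.5$ for all $i$. The left side is positive and at least $ri\ge12i$. Hence (5.1) fails.

Let $k=2$. Then $d_b$ is odd and positive. If $d_b\ge3$, the left side exceeds $34$, while the right side is at most $32$. If $d_b=1$, the vector of $b$ at 3 is $\mathbf u_0+\mathbf u_2$. Its vector at 7 is $\mathbf u_1+\mathbf u_5$ or $\mathbf u_2+\mathbf u_4$. Then $\gamma_2,\gamma_3\le0$ and $\gamma_7\le6$, while the left side is at least $10$.

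Let $k\ge3$, and suppose that 7 is not defective. For $k=3$ the right side is at most $10.5$, and $kk'/2\ge13.5$. For $k\ge4$ and $\delta=1$ it is at most $14$, and $kk'/2\ge16$. If $\delta=2$, then $r\ge24$ and $kk'/2>24.5$. Hence (5.1) fails.

Finally let $k\ge3$, with 7 defective.

- Let $r\ge28$. For $k=3$, $k=4$ and $k\ge5$ we have $kk'/2\ge37.5,\ 48,\ 57.5$. If $\delta\le2$, the right side is at most $28.5,\ 32,\ 50$. If $\delta=3$, then $r\ge84$ and $kk'/2>60.5$.
- Let $r=14$. The vector at 2 is constant, so $\gamma_2\le-10.5$ for odd $k$. For $k=3,\dots,7$ the right side is at most $7.5,\ 18,\ 19.5,\ 18,\ 7.5$, which is less than $kk'/2$.
- Let $r=21$. The bounds leave only $k=5$, with $b-\mathbf u_J$ constant at both 3 and 7. Then $d=-5$ and $0\le21d_b+25\le4$, so $d_b=-1$. But the vector of $b$ at 3 is $(1,2,2)$, which forces $3\mid d_b$.

This excludes all cases. ∎

**Proposition 5.2.** *Fix $(r,d)$ outside the two empty cases of Theorem A. For large primes $p$, the number of components of $M(r,d)$ is a quasi-polynomial in $p$ of degree $r-1$.*

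*Proof.* For $p>2r+1$ all $G$-stable bundles of rank $r$ are stable, by §3. So we are counting stable types. Fix $p\bmod6$ and one of the finitely many choices of vectors at 2 and 3.

As in (4.1), the types correspond to the points $(l_i-t)/p$, $l\in\mathbb Z^r$, of a closed simplex $\overline{\mathcal A}$ of dimension $r-1$. Step 1 in the proof of Proposition 4.1 applies in every rank and on each open face. It shows that the stable points of a face form a rational polyhedron independent of $p$. By Ehrhart's theory, the number of lattice points is a quasi-polynomial of degree at most $r-1$ for large $p$.

By Theorems 4.2 and 5.1, some type is stable. A stable parabolic bundle remains stable when a flag is refined and the weights are moved slightly. So one of the polyhedra has full dimension, and the degree is $r-1$. ∎

**6. Example: $p=7$, $r=7,8,9,12$.** It remains to decide which minimal types are stable in the last four rows of Theorem B.

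Put $\nu=-d$ and $w(b)=-d_b$. Then (1.2) reads $w(b)\equiv\sum ib_i\pmod e$. By duality and twisting, we may assume that $\beta=0$ and $j=\langle\nu\rangle\le e/2$ at each defective prime. Let $f=7,2,3,6$ be the product of the defective primes for $r=7,8,9,12$. The remaining twists change $\nu$ by multiples of $rf$. So we consider $\nu$ modulo $rf$, and $S(r,d)$ collects the values $\nu\equiv-d\pmod r$.

Formula (1.3) becomes
$$\Lambda=-\tfrac12kk'-21\epsilon_2-14\epsilon_3-6\epsilon_7,\qquad\Delta=k\nu-rw(b)=rw(c)-k'\nu,$$
with $\Delta\equiv\Lambda\pmod{42}$. In all cases below $\Lambda<42$, so a decomposition is bad exactly when $\Delta=\Lambda\ge0$.

Given the three vectors of $b$, the number $w(b)$ is an arbitrary element of a residue class modulo 42. Since $42/f$ is prime to $rf$, these vectors belong to a bad decomposition if and only if
$$\Lambda\ge0\qquad\text{and}\qquad k\nu-rw(b)\equiv\Lambda\pmod{rf}.\tag{6.1}$$
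The congruence may also be written $rw(c)-k'\nu\equiv\Lambda$. It involves $w$ only modulo $f$.

By Lemma 1.2, we must find the values of $\nu$ for which (6.1) holds with a stable summand of rank at most $r/2$. Summands of rank 6 will not occur. So all these summands have $q=1$, and the values found are exactly those of the non-stable types.

At a standard vector with $e\nmid r$, the proof of Lemma 2.2 shows that $\epsilon_e$ is a non-negative integer. It vanishes for exactly one splitting, whose two parts are balanced. On a summand of rank 1 it takes the values $0,\dots,e-1$.

*Rank 7.* The vectors at 2 and 3 are standard, so $\Lambda\ge0$ requires $Q(b-\mathbf u_J)<\phi(j)$. Discarding repeated or consecutive weights leaves the following summands, which are stable by Corollary 4.3. We describe each by the numerators of its weights at the third point.

| $j$ | summand | $\Lambda$ | excluded $\nu \bmod 49$ |
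|---|---|---|---|
| 1 | $b=\{1\}$, with $\epsilon_3=0,1$ | $15,\ 1$ | $22,8$ |
| 2 | $b=\{1\},\{2\}$ | $9$ | $16,23$ |
| 2 | $b=\{1,2,4\},\{1,2,5\},\{1,2,6\}$ | $6$ | $2,37,23$ |
| 3 | $b=\{1\},\{2\},\{3\}$ | $3$ | $10,17,24$ |
| 3 | $b=\{1,3\}$ | $13$ | $45$ |
| 3 | $c=\{3,5\},\{3,6\},\{4,6\}$ | $1$ | $3,31,10$ |
| 3 | $c=\{3,4,6\},\{3,5,6\}$ | $12$ | $10,45$ |

The stable types have $\nu=1,15,29,36,43$ for $j=1$, $\ \nu=9,30,44$ for $j=2$, and $\nu=38$ for $j=3$. This gives the numbers $5,3,1$.

*Rank 8.* The vectors at 3 and 7 are standard, so $\Lambda\ge0$ requires $\epsilon_2=-\frac12$. A summand of rank 1 then has odd $w$ and $\Lambda=7$ or $1$. This excludes $\nu\equiv\pm1,\pm7\pmod{16}$. A summand of rank 3 has even $w$ and $\Lambda=3$, which gives only $\nu\equiv\pm1$.

Thus $S(8,\pm1)$ is empty and $|S(8,\pm3)|=2$. By (1.1), $|M(8,d)|=2$.

*Ranks 9 and 12.* Up to rotation there are three balanced vectors at 7, according as the two exceptional entries are at distance 3, 2 or 1. Up to reversal, their cyclic sequences $\tau$ of Lemma 2.1 are the same in both ranks:
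$$\mathrm I=(0,2,4,6,1,3,5),\quad\mathrm{II}=(-1,1,3,5,7,2,4),\quad\mathrm{III}=(-2,0,2,4,6,8,3).$$
For a summand $b$ with $k$ distinct weights, $\epsilon=\epsilon_7$ is the sum of the corresponding $k$ entries minus $\binom k2$. By duality the same rule applies to $c$.

We need the following values of $\epsilon$. In ranks 2, 3 and 4 only non-consecutive subsets are counted.

| rank | range | I | II | III |
|---|---|---|---|---|
| 1 | $\epsilon\le3$ | $0,1,2,3$ | $-1,1,2,3$ | $-2,0,2,3$ |
| 2 | $\epsilon\le1$ | $0$ | $0,1$ | $-1,1$ |
| 3, 4 | $\epsilon<0$ | none | $-1$ | $-1$ |
| 5 | $\epsilon\le1$ | $0,1$ | $-1,0,1$ | $-3,-1,0,1$ |

For $r=12$ and $k=6$ we have $\epsilon_2,\epsilon_3\ge0$, and $\epsilon_7\ge-3$ by (2.1). So $\Lambda\le0$. Since $\nu$ is odd, $\Delta\ne0$, and no such decomposition is bad.

For $r=9$ the vector at 3 is $(2,4,3)$, and $\nu\equiv1\pmod3$. For $r=12$ the vectors at 2 and 3 are $(5,7)$ and $(3,5,4)$, and $\nu\equiv1\pmod6$. We run through the balanced vectors of the summand at 2 and 3, and compute $\Lambda$ by Lemma 2.2. The next two tables list the choices for which $\Lambda$ can be non-negative, with the solutions $\nu$ of (6.1).

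For $r=9$, with $\nu$ modulo 27:

| summand, rank | $w \bmod 3$ | $\Lambda$ | I | II | III |
|---|---|---|---|---|---|
| $b$, 1 | $1$ | $10-6\epsilon$ | 19, 13 | 25, 13 | 4, 19 |
| $b$, 1, with $\epsilon_2=1$ | $1$ | $-11-6\epsilon$ | – | – | 10 |
| $c$, 1 | $1,2$ | $-4-6\epsilon$ | – | 7, 16 | 1, 10 |
| $c$, 2 | $0$ | $7-6\epsilon$ | 10 | 10, 13 | 7, 13 |
| $b$, 4 | $1$ | $4-6\epsilon$ | (10) | 25, (10) | 25, (10) |

For $r=12$, with $\nu$ modulo 72:

| summand, rank | $w\bmod 6$ | $\Lambda$ | I | II | III |
|---|---|---|---|---|---|
| $b$, 1 | $1$ | $19-6\epsilon$ | 31, 25, 19, 13 | 37, 25, 19, 13 | 43, 31, 19, 13 |
| $c$, 1 | $1,5$ | $5-6\epsilon$ | 7, 55 | 1, 49 | 67, 43, 7, 55 |
| $c$, 2 | $3$ | $4-6\epsilon$ | – | – | 13, 49 |
| $b$, 3 | $0$ | $-3-6\epsilon$ | – | 1, 25, 49 | 1, 25, 49 |
| $c$, 3 | $0$ | $-3-6\epsilon$ | – | – | – |
| $b$, 4 | $4$ | $-2-6\epsilon$ | – | 31, 67, (13), (49) | 31, 67, (13), (49) |
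| $b$, 5 | $1,3$ | $-7-6\epsilon$ | – | – | (19), (67) |
| $c$, 5 | $3$ | $7-6\epsilon$ | 7, 49 | 7, (49), (19) | 7, (49), (19), (31) |

Each value in parentheses is already excluded by another entry of its column. For all the other values the summand is stable by Corollary 4.3:

- The summands of rank at most 3 are line bundles or have non-consecutive weights.
- The summands of rank 4 have $w=10$ or $w=22$.
- The summands of rank 5 with $\nu=7$ have $w=3$.
- The summand of rank 5 with $\nu=49$ in column I has a standard vector at 7.

The stable types are therefore given by the following values of $\nu$.

| | I | II | III |
|---|---|---|---|
| $r=9$ | 1, 4, 7, 16, 22, 25 | 1, 4, 19, 22 | 16, 22 |
| $r=12$ | 1, 37, 43, 61, 67 | 43, 55, 61 | 37, 61 |

For $r=9$ the residues $\nu\equiv1,\ -2,\ 4\pmod9$ occur $3,\ 4,\ 5$ times. For $r=12$, formula (1.1) collects all ten types. Together with Proposition 3.2, this completes the proof of Theorem B. All the numbers in Theorem B are positive, so Theorem A follows from Theorem B, Proposition 2.3 and Theorem 5.1.
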